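\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vfi}{\varphi}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\pxx}{\partial_{xx}^2}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Uniqueness for a time-dependent harvesting problem]{A short proof of uniqueness for a time-dependent harvesting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coclite, Garavello and Spinolo proved that the time-dependent version of the fish harvesting model of Bressan and Shen has at most one small optimal strategy when the initial population is close to the carrying capacity. We give a short, self-contained proof. Instead of differentiating the payoff, we compare the population produced by the average of two strategies with the geometric mean of the two populations. Strict concavity then follows from a mass balance and one linear estimate. The argument also covers initial data that are rough and far from equilibrium: for the logistic law, it is enough that their infimum exceed one third of the carrying capacity.
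\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the uniqueness of optimal strategies in the harvesting model of Bressan and Shen~\cite{BS}. In that model, a fish population with density $\vfi=\vfi(t,x)$ lives in an interval $]0,R[$ and evolves according to
\begin{equation}\label{e:state}
\begin{cases}
\pt\vfi=\pxx\vfi-\vfi\,\mu_t+\vfi f(t,x,\vfi) & \text{in } ]0,T[\times]0,R[,\\
\px\vfi(t,0)=\px\vfi(t,R)=0, & t\in\,]0,T[,\\
\vfi(0,x)=\vfi_0(x), & x\in\,]0,R[.
\end{cases}
\end{equation}
The typical growth rate is the logistic one, $f=\alpha(t,x)(h-\vfi)$, where $h$ is the carrying capacity. The fishing effort $\mu_t$ at time $t$ is a nonnegative measure, so it may concentrate at points such as the border of a marine park. The yield and the payoff of the fishing company are
\begin{equation}\label{e:payoff}
Y(\mu):=\int_0^T\!\!\int_0^R\vfi\,d\mu_t\,dt,\qquad
J(\mu):=Y(\mu)-\Psi\left(\int_0^T\!\!\int_0^R c\,d\mu_t\,dt\right),
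\end{equation}
where $c$ is the unit cost of the effort and $\Psi$ is convex. The company maximizes $J$ under the capacity constraint
\begin{equation}\label{e:constraint}
\int_0^R b(t,x)\,d\mu_t(x)\le1\qquad\text{for a.e. } t\in\,]0,T[.
\end{equation}

For the steady problem on an interval, existence and local uniqueness of optimal strategies go back to~\cite{BS}. Existence in several space dimensions was obtained in~\cite{BCS} for the steady problem and in~\cite{CG} for the evolutionary one. Local uniqueness for~\eqref{e:state}--\eqref{e:constraint} is the main theorem of Coclite, Garavello and Spinolo~\cite[Theorem~5.1]{CGS}, and theirs is the only earlier proof we know of. As in~\cite{BS}, it rests on the strict concavity of $J$ on small strategies. To determine the sign of the second derivative of $J$, they estimate the gradient of $\vfi$ and the first and second variations of $\vfi$ with respect to $\mu$. This takes a long series of heat kernel bounds, followed by a regularization argument.

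Related questions have since been studied for the logistic law. Mazari and Ruiz-Balet~\cite{MR} prove, again through second derivatives, that the steady yield on an interval is strictly concave on bounded controls of small mass. Kobeissi, Mazari-Fouquer and Ruiz-Balet~\cite{KMR} prove a Lasry--Lions monotonicity inequality for a small, mollified, time-dependent effort. Lamonaca, Mazari-Fouquer and Nadin treat a stationary mean field control problem by linearization~\cite{LMN1}, and the corresponding game by comparing two stationary solutions directly~\cite{LMN2}. The latter computation is close in spirit to ours, although it gives monotonicity of $\mu\mapsto\vfi$ rather than concavity of $Y$, and it requires a gradient bound.

We prove the following.
\begin{itemize}
\item The uniqueness theorem of~\cite{CGS}, for the same nonlinearities and the same measure-valued strategies, with a threshold depending on the same constants (Theorem~\ref{t:main}). No result of~\cite{CGS} is used.
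\item An extension in which $\vfi_0$ need be neither in $H^1$ nor close to $h$ (Theorem~\ref{t:general}). For the logistic law the condition is $\essinf\vfi_0>h/3$, and the constant $1/3$ is optimal for concavity (Remark~\ref{r:sharp}).
\item Uniqueness of best replies when several companies compete (Proposition~\ref{p:game}).
\end{itemize}
The results of~\cite{CGS} on the existence of optimal strategies and of Nash equilibria, and their optimality conditions, are not revisited.

We keep from~\cite{BS,CGS} the plan of proving concavity. Let $\vfi_1,\vfi_2$ be the populations associated with $\mu_1,\mu_2$, and let $\vfi$ be associated with $\mu=(\mu_1+\mu_2)/2$. The simplification comes from the geometric mean $G=\sqrt{\vfi_1\vfi_2}$, which solves the same equation as $\vfi$ up to an explicit source term. This has two consequences.
\begin{itemize}
\item Integrating the equation shows that $\iint G\,d\mu$ exceeds the average of $Y(\mu_1)$ and $Y(\mu_2)$, by an amount that controls the $L^1$ norm of the source.
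\item The difference $G-\vfi$ is controlled by that same $L^1$ norm. If $\mu$ is small, replacing $G$ with $\vfi$ therefore costs only a fraction of the gain.
\end{itemize}
The signed measure $\mu_1-\mu_2$, which is responsible for most of the work in~\cite[\S6]{CGS}, enters none of the estimates.

The geometric mean is a classical device in linear theory, where it gives the concavity of the principal eigenvalue with respect to the potential; see~\cite{BNV}, and~\cite{Ki} for matrices. The gradient term it produces is of Picone type, as in the uniqueness argument of~\cite{BO}. Our linear estimate is a standard Duhamel bound, and the two norms in which we apply it are those of~\cite[Lemmas~6.1 and~6.4]{CGS}.

In \S\ref{s:state} we solve~\eqref{e:state} and prove the linear estimate. In \S\ref{s:uni} we state the uniqueness theorems and reduce them to a concavity lemma, which is proved in \S\ref{s:key}. The game is discussed in \S\ref{s:game}. The Appendix records the textbook facts that we use.

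\subsection*{Notation}
\begin{itemize}
\item $Q:=\,]0,T[\times]0,R[$. We write $\iint u$ for the Lebesgue integral over $Q$, and $\iint u\,d\mu$ for $\int_0^T\!\int_0^R u\,d\mu_t\,dt$.
\item $L^p$, $H^1$: the usual spaces on $]0,R[$, unless another domain is shown. Recall that $H^1\hookrightarrow C^0([0,R])$. The dual of $H^1$ is $H^*$, with pairing $\langle\cdot,\cdot\rangle$.
\item $W$: the space of $u\in L^2(]0,T[;H^1)$ with $\pt u\in L^2(]0,T[;H^*)$.
\item $\|\cdot\|_{\mathcal M}$: the total variation of a measure on $]0,R[$. Integrable functions are also regarded as measures.
\end{itemize}

\section{The state equation with a measure-valued coefficient}\label{s:state}
This section contains the two facts about parabolic equations that we need. The standing hypotheses are the following.
\begin{itemize}
\item[({\bf H.1})] $f\in C^2([0,T]\times[0,R]\times\R)$ satisfies $-\alpha_1\le\partial_\vfi f<0$, and there is a constant $h>0$ such that $f(t,x,\vfi)>0$ exactly when $\vfi<h$.
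\item[({\bf H.2})] $\vfi_0\in L^\infty$ and $\vfi_0\ge0$.
\end{itemize}
The positivity of $h$ is also used in~\cite[Lemma~6.1]{CGS}. It cannot be dropped: if $h$, $\vfi_0$ and $c$ all vanish, then $J$ is constant.

From now on we omit the arguments $(t,x)$ of $f$ and write $f'=\partial_\vfi f$. We set
\[
M:=\max\{h,\|\vfi_0\|_{L^\infty}\},\qquad h_*:=-\max_{t,x}f'(h)>0,
\]
and we let $\alpha_2$ be a Lipschitz constant for $f'$ on $[0,M]$, uniform in $(t,x)$. Since $f(h)=0$, we have $|f(s)|\le\alpha_1|s-h|$. Hence the functions
\[
g(s):=sf(s),\qquad \omega(s):=f(s)+2sf'(s)
\]
are Lipschitz on $[0,M]$, with respective constants $2\alpha_1M$ and $\Lambda:=3\alpha_1+2\alpha_2M$.

A \emph{strategy} is a family $\mu=(\mu_t)$ of nonnegative measures on $]0,R[$ such that $t\mapsto\mu_t(B)$ is measurable for each Borel set $B$ and $\esssup_t\|\mu_t\|_{\mathcal M}<\infty$. Strategies that agree for a.e.\ $t$ are identified. We denote by $\cC_\delta$ the convex set of strategies with $\esssup_t\|\mu_t\|_{\mathcal M}\le\delta$.

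\begin{definition}
A weak solution of~\eqref{e:state} is a function $\vfi\in W$ such that $\vfi(0)=\vfi_0$ and, for a.e.\ $t$,
\begin{equation}\label{e:weak}
\langle\pt\vfi,v\rangle+\int_0^R\px\vfi\,\px v\,dx+\int_0^R\vfi v\,d\mu_t=\int_0^R g(\vfi)v\,dx\qquad\text{for all } v\in H^1.
\end{equation}
\end{definition}
By density and integration by parts in time, this is equivalent to the formulation with space-time test functions in~\cite[Definition~3.1]{CGS}. Well-posedness is known~\cite[Theorem~3.2]{CGS}; we include a proof to keep the note self-contained.

\begin{proposition}\label{p:wp}
Assume {\bf (H.1)}--{\bf (H.2)}. For each strategy $\mu$, problem~\eqref{e:state} has exactly one weak solution $\vfi$, called the state of $\mu$, and $0\le\vfi\le M$. If $\mu=0$ and $\vfi_0\ge m$ for a constant $m\in[0,h]$, then $\vfi\ge m$.
\end{proposition}
\begin{proof}
Let $\tau$ be the projection of $\R$ onto $[0,M]$. The function $\hat g(s):=sf(\tau(s))$ is $2\alpha_1M$-Lipschitz on $\R$ and equals $g$ on $[0,M]$.

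\noindent{\sc Step 1:} we prove the bounds. Let $\vfi$ be a weak solution with reaction term either $g$ or $\hat g$. In both cases this term has the form $a\vfi$, where $a(h-\vfi)\ge0$ and $|a|\le\alpha_1|\vfi-h|$. In particular $a\in L^1(]0,T[;L^\infty)$. For each truncation $w$ below, testing the equation with $w$ (see~\eqref{e:chain}) gives
\[
\frac12\|w(t)\|_{L^2}^2+\int_0^t\!\!\int_0^R\vfi w\,d\mu_s\,ds\le\int_0^t\!\!\int_0^R a\vfi w\,dx\,ds .
\]
If $w=\min\{\vfi,0\}$, then $\vfi w=w^2$, and $w=0$ by Gronwall's lemma. If $w=\max\{\vfi-M,0\}$, then $\vfi w\ge0\ge a\vfi w$, so $w=0$. Finally, if $\mu=0$ and $\vfi_0\ge m$, then $w=\min\{\vfi-m,0\}$ satisfies $a\vfi w\le0$, and again $w=0$.

\noindent{\sc Step 2:} we prove existence and uniqueness. By Step~1, replacing $g$ with $\hat g$ does not change the set of solutions. Given $u\in C^0([0,T];L^2)$, Lions' theorem (see the Appendix) provides a unique $Su\in W$ with initial datum $\vfi_0$ that solves~\eqref{e:weak} with $\hat g(u)$ in place of $g(\vfi)$. Since $\mu_t\ge0$, the energy estimate for the difference of two solutions gives
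\[
\|(Su-S\tilde u)(t)\|_{L^2}\le2\alpha_1M\int_0^t\|(u-\tilde u)(s)\|_{L^2}\,ds .
\]
Thus some iterate of $S$ is a contraction of $C^0([0,T];L^2)$, and $S$ has exactly one fixed point.
\end{proof}

We also need sources that are merely integrable. Let $z\in C^0([0,T];L^2)\cap L^2(]0,T[;H^1)$, and let $\sigma=(\sigma_t)$ be a measurable family of signed measures whose total variation is integrable in time. We write $\pt z-\pxx z=\sigma$ if
\begin{equation}\label{e:sense}
\int_0^R\big(z(t)-z(0)\big)v\,dx+\int_0^t\!\!\int_0^R\px z\,\px v\,dx\,ds=\int_0^t\!\!\int_0^R v\,d\sigma_s\,ds
\end{equation}
for all $t\in[0,T]$ and $v\in C^1([0,R])$. This encodes the Neumann conditions, and every state satisfies its equation in this sense.

\begin{lemma}\label{l:linear}
Let $L:=1+2\alpha_1M$. There is $C_0\ge1$, depending only on $L$, $T$ and $R$, with the following property. Suppose that $z$ is bounded, $z(0)=0$, $\pt z-\pxx z=\sigma$, and
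\[
\|\sigma_t\|_{\mathcal M}\le L\|z(t)\|_{L^\infty}+\beta(t)\quad\text{for a.e. } t,
\]
where $0\le\beta\in L^p(]0,T[)$ and $p\in\{1,\infty\}$. Then $\|z\|_{L^p(]0,T[;L^\infty)}\le C_0\|\beta\|_{L^p(]0,T[)}$.
\end{lemma}
\begin{proof}
For $n\ge0$ set $v_n(x):=\cos(n\pi x/R)$, $\lambda_n:=(n\pi/R)^2$ and $z_n(t):=\int_0^Rz(t)v_n\,dx$. By~\eqref{e:sense}, $z_n'+\lambda_nz_n=\int_0^Rv_n\,d\sigma_t$ and $z_n(0)=0$. Expanding $z(t)$ in a cosine series, we find
\[
\|z(t)\|_{L^\infty}\le\frac2R\sum_{n\ge0}|z_n(t)|\le\frac2R\sum_{n\ge0}\int_0^te^{-\lambda_n(t-s)}\big(L\|z(s)\|_{L^\infty}+\beta(s)\big)\,ds .
\]
Since $\sum n^{-2}<\infty$, we can fix $\gamma=\gamma(L,R)>0$ such that $\frac2R\sum_{n\ge0}(\lambda_n+\gamma)^{-1}\le(L+1)^{-1}$. The bounded function $y(t):=e^{-\gamma t}\|z(t)\|_{L^\infty}$ then satisfies
\[
y(t)\le\int_0^tk(t-s)\big(Ly(s)+\beta(s)\big)\,ds,\qquad k(t):=\frac2R\sum_{n\ge0}e^{-(\lambda_n+\gamma)t},\qquad\int_0^\infty k\,dt\le\frac1{L+1}.
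\]
Young's convolution inequality gives $(L+1)\|y\|\le L\|y\|+\|\beta\|$ for the norms in $L^p(]0,T[)$. The claim follows with $C_0=e^{\gamma T}$.
\end{proof}

\section{Uniqueness of optimal strategies}\label{s:uni}
We now turn to the optimization problem, whose data satisfy the next hypothesis.
\begin{itemize}
\item[({\bf H.3})] $b,c:[0,T]\times[0,R]\to[0,+\infty]$ are lower semicontinuous, and $b\ge b_0$ for a constant $b_0>0$. The function $\Psi:\R\to\R$ is nondecreasing and convex, and $\Psi(+\infty):=\sup\Psi$.
\end{itemize}
A strategy is \emph{admissible} if it satisfies~\eqref{e:constraint}, and \emph{optimal} if it maximizes $J$ among admissible strategies. The following statement is~\cite[Theorem~5.1]{CGS}.

\begin{theorem}\label{t:main}
Assume {\bf (H.1)}--{\bf (H.3)}. There is $\delta\in\,]0,1[$, depending only on $\alpha_1$, $\alpha_2$, $M$, $h$, $h_*$, $T$ and $R$, such that if $\|\vfi_0-h\|_{H^1}\le\delta$, then any two optimal strategies that belong to $\cC_\delta$ coincide.
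\end{theorem}
When $b_0\ge1/\delta$, all admissible strategies lie in $\cC_\delta$, so the uniqueness is global. The closeness of $\vfi_0$ to $h$ enters the proof only through the following condition.
\begin{itemize}
\item[({\bf H.4})] There are $m\in\,]0,h]$ and $\kappa>0$ such that $\vfi_0\ge m$ and $\omega(s)\le-2\kappa$ for all $s\in[m,M]$ and all $(t,x)$.
\end{itemize}
For the logistic law $\omega(s)=\alpha(h-3s)$, so {\bf (H.4)} says that $\essinf\vfi_0>h/3$. With $C_0$ as in Lemma~\ref{l:linear}, we set
\begin{equation}\label{e:delta}
\delta_0:=\frac{1}{2C_0M}\min\Big\{m,\frac\kappa\Lambda\Big\}\le\frac1{2C_0}\le\frac12 .
\end{equation}

\begin{theorem}\label{t:general}
Assume {\bf (H.1)}--{\bf (H.4)} and let $0<\delta\le\delta_0$. Then $J$ has at most one maximizer in the set of admissible strategies that belong to $\cC_\delta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
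Let $\rho:=\min\{h/2,\,hh_*/\Lambda\}$, $m:=h-\rho$ and $\kappa:=hh_*/2$. Choose $\delta\le\delta_0$ so small that $\|\vfi_0-h\|_{H^1}\le\delta$ implies $\|\vfi_0-h\|_{L^\infty}\le\rho$. This choice involves only the listed constants. We then have $\vfi_0\ge m$ and $M\le h+\rho$, and on $[m,M]$
\[
\omega\le\omega(h)+\Lambda\rho\le-2hh_*+hh_*=-2\kappa .
\]
So {\bf (H.4)} holds and Theorem~\ref{t:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Suppose that $\mu_1\ne\mu_2$ are two maximizers. Their common payoff is finite, since it is at least $J(0)=-\Psi(0)$. The strategy $\mu=(\mu_1+\mu_2)/2$ is admissible and belongs to $\cC_\delta$. The cost term in~\eqref{e:payoff} is convex, so Lemma~\ref{l:key} below gives $J(\mu)>\frac12\big(J(\mu_1)+J(\mu_2)\big)$, a contradiction.
\end{proof}

\begin{lemma}\label{l:key}
Assume {\bf (H.1)}, {\bf (H.2)} and {\bf (H.4)}, and let $0<\delta\le\delta_0$. If $\mu_1,\mu_2\in\cC_\delta$ have states $\vfi_1,\vfi_2$, then
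\begin{equation}\label{e:key}
Y\Big(\frac{\mu_1+\mu_2}2\Big)-\frac{Y(\mu_1)+Y(\mu_2)}2\ \ge\ \frac\kappa4\iint\big(\sqrt{\vfi_1}-\sqrt{\vfi_2}\,\big)^2 .
\end{equation}
The right-hand side is positive unless $\mu_1=\mu_2$.
\end{lemma}

\section{Proof of Lemma~\ref{l:key}}\label{s:key}
Let $\mu:=(\mu_1+\mu_2)/2$, let $\vfi$ be its state, and set
\[
A:=\frac{\vfi_1+\vfi_2}2,\quad G:=\sqrt{\vfi_1\vfi_2},\quad D:=A-G=\frac12\big(\sqrt{\vfi_1}-\sqrt{\vfi_2}\,\big)^2,\quad \bar f:=\frac{f(\vfi_1)+f(\vfi_2)}2 .
\]
We first bound $\vfi_1$ and $\vfi_2$ from below. We then prove the desired inequality with $G$ in place of $\vfi$, and finally estimate the error.

\subsection{A lower bound on $\vfi_1$ and $\vfi_2$}
Let $\theta$ be the state of the zero strategy, so that $\theta\ge m$ by Proposition~\ref{p:wp}. The difference $\vfi_i-\theta$ vanishes at $t=0$ and solves the heat equation with source $g(\vfi_i)-g(\theta)-\vfi_i\mu_i$. Lemma~\ref{l:linear}, with $p=\infty$ and $\beta=M\delta$, gives
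\begin{equation}\label{e:close}
\|\vfi_i-\theta\|_{L^\infty(Q)}\le C_0M\delta .
\end{equation}
Put $m':=m-C_0M\delta$. By~\eqref{e:delta}, {\bf (H.4)} and the Lipschitz bound on $\omega$,
\begin{equation}\label{e:range}
\frac m2\le m'\le\vfi_i\le M,\qquad \omega\le-\kappa\ \text{ on }[m',M].
\end{equation}

\subsection{The equation for $G$ and its mass balance}
Set
\[
w_i:=\frac{\px\vfi_i}{\vfi_i}\in L^2(Q),\qquad P:=\frac G4(w_1-w_2)^2\in L^1(Q).
\]
We claim that, in the sense of~\eqref{e:sense},
\begin{equation}\label{e:G}
\pt G-\pxx G=-G\mu+G\bar f+P,\qquad G(0)=\vfi_0 .
\end{equation}
Fix $v\in C^1([0,R])$. Test the equation~\eqref{e:weak} of $\vfi_i$ with $vG/(2\vfi_i)$, sum over $i=1,2$ and integrate from $0$ to $t$. By~\eqref{e:range}, we may apply the chain rule~\eqref{e:chain} to a function $\Phi\in C_c^\infty(\R^2)$ that equals $\sqrt{s_1s_2}$ near $[m',M]^2$. It shows that the time derivatives add up to $\int_0^R(G(t)-\vfi_0)v\,dx$. The measure terms add up to the integral of $Gv$ against $\mu$, and the reaction terms to the integral of $G\bar fv$. Since $\px G=G(w_1+w_2)/2$, the diffusion terms give
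\[
\sum_{i=1}^2\px\vfi_i\,\px\Big(\frac{vG}{2\vfi_i}\Big)
=\px G\,\px v+vG\Big(\frac{(w_1+w_2)^2}4-\frac{w_1^2+w_2^2}2\Big)
=\px G\,\px v-Pv .
\]
This proves~\eqref{e:G}.

Taking $v=1$ and $t=T$ in the equations of $G$ and $\vfi_i$, we get
\[
\iint G\,d\mu=\int_0^R\big(\vfi_0-G(T)\big)dx+\iint(G\bar f+P),\qquad
Y(\mu_i)=\int_0^R\big(\vfi_0-\vfi_i(T)\big)dx+\iint g(\vfi_i).
\]
Therefore
\begin{equation}\label{e:balance}
\iint G\,d\mu-\frac{Y(\mu_1)+Y(\mu_2)}2=\int_0^RD(T)\,dx+\iint(P+E),
\end{equation}
where $E:=G\bar f-\frac12\big(g(\vfi_1)+g(\vfi_2)\big)$. Write $r_i:=\sqrt{\vfi_i}$. The derivative of $r\mapsto rf(r^2)$ is $\omega(r^2)$, so at each point
\begin{equation}\label{e:E}
E=-\frac12(r_1-r_2)\big(r_1f(r_1^2)-r_2f(r_2^2)\big)=-\omega(\xi)D
\end{equation}
for some $\xi$ between $\vfi_1$ and $\vfi_2$. By~\eqref{e:range}, $E\ge\kappa D$, and hence
\begin{equation}\label{e:gain}
\iint G\,d\mu-\frac{Y(\mu_1)+Y(\mu_2)}2\ge\iint(P+\kappa D).
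\end{equation}

\subsection{The estimate on $G-\vfi$}
By~\eqref{e:G}, the bounded function $z:=G-\vfi$ satisfies $z(0)=0$ and
\[
\pt z-\pxx z=\big[-z\mu+g(G)-g(\vfi)\big]+P+G\big(\bar f-f(G)\big).
\]
Since $\delta\le1$, the bracket has total variation at most $L\|z(t)\|_{L^\infty}$ at a.e.\ time $t$. For the last term, note that $(\vfi_i-A)^2=A^2-G^2\le2MD$. When $f(\vfi_1)$ and $f(\vfi_2)$ are expanded around $A$, the first order terms cancel in $\bar f$. Thus
\[
|\bar f-f(G)|\le|\bar f-f(A)|+|f(A)-f(G)|\le\alpha_2MD+\alpha_1D\le\Lambda D .
\]
Lemma~\ref{l:linear}, with $p=1$ and $\beta(t)=\int_0^R(P+M\Lambda D)\,dx$, now gives
\begin{equation}\label{e:loss}
\iint|G-\vfi|\,d\mu\le\delta\int_0^T\|z(t)\|_{L^\infty}\,dt\le C_0\delta\iint(P+M\Lambda D).
\end{equation}

\subsection{End of the proof of Lemma~\ref{l:key}}
By~\eqref{e:delta}, $C_0\delta\le1/2$ and $C_0\delta M\Lambda\le\kappa/2$. Since $Y(\mu)=\iint\vfi\,d\mu$, subtracting~\eqref{e:loss} from~\eqref{e:gain} yields
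\[
Y(\mu)-\frac{Y(\mu_1)+Y(\mu_2)}2\ge\frac12\iint(P+\kappa D).
\]
As $P\ge0$, this proves~\eqref{e:key}.

If the right-hand side of~\eqref{e:key} vanishes, then $\vfi_1=\vfi_2$. Subtracting the two equations~\eqref{e:weak}, we obtain $\int_0^R\vfi_1v\,d(\mu_{1,t}-\mu_{2,t})=0$ for a.e.\ $t$ and all $v\in H^1$. Since $\vfi_1(t)\in H^1$ and $\vfi_1(t)\ge m/2$, the product $\vfi_1(t)v$ ranges over all of $H^1$, which is dense in $C^0([0,R])$. Hence $\mu_1=\mu_2$. \qed

\begin{remark}\label{r:sharp}
If $f=h-\vfi$ and $\vfi_0$ is a constant in $]0,h/3[$, then $Y$ is not concave on $\cC_\delta$ for any $\delta>0$. Indeed, by using strategies that vanish after a short time, we may assume that $\theta<h/3$ on $[0,T]$. By~\eqref{e:close}, for all small $\delta$ the states lie in a fixed compact subinterval of $]0,h/3[$, on which $\omega\ge\kappa'>0$. The relations~\eqref{e:balance}, \eqref{e:E} and~\eqref{e:loss} need only $\delta\le1$ and a positive lower bound on the states, so they still hold.

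Let $\mu_1$ have constant density $\delta/(2R)$, so that $\vfi_1$ depends on $t$ only. Take $\vfi_2:=\vfi_1+\varepsilon\chi$, with $0\ne\chi\in C_c^\infty(]0,T[)$. For small $\varepsilon>0$, this is the state of the strategy $\mu_2\in\cC_\delta$ with density $f(\vfi_2)-\pt\vfi_2/\vfi_2$. Here $P=0$ and $D(T)=0$. So the left-hand side of~\eqref{e:key} is at most $(C_0M\Lambda\delta-\kappa')\iint D$, which is negative for small $\delta$.
\end{remark}

\section{Best replies in the differential game}\label{s:game}
Suppose that the competitors of a company exert a total effort $\eta$. The yield of the company is then $Y_\eta(\mu):=\iint\vfi\,d\mu$, where $\vfi$ is the state of $\mu+\eta$. The construction of Nash equilibria in~\cite[\S7]{CGS} requires best replies to be unique. Given the next statement, this follows exactly as in the proof of Theorem~\ref{t:general}.

\begin{proposition}\label{p:game}
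Assume {\bf (H.1)}, {\bf (H.2)} and {\bf (H.4)}. If $\eta,\mu_1,\mu_2\in\cC_{\delta_0/2}$ and $\mu_1\ne\mu_2$, then
\[
Y_\eta\Big(\frac{\mu_1+\mu_2}2\Big)>\frac{Y_\eta(\mu_1)+Y_\eta(\mu_2)}2 .
\]
\end{proposition}
\begin{proof}
Let $\vfi$, $G$, $D$, $P$ be the functions of \S\ref{s:key} for the pair $\mu_1+\eta$, $\mu_2+\eta$, and let $\mu:=(\mu_1+\mu_2)/2$. The difference between the two sides equals
\[
\left[\iint G\,d(\mu+\eta)-\frac{Y(\mu_1+\eta)+Y(\mu_2+\eta)}2\right]+\iint D\,d\eta-\iint(G-\vfi)\,d\mu .
\]
The middle term is nonnegative, and $\mu\le\mu+\eta$. By~\eqref{e:gain} and~\eqref{e:loss}, the whole expression is at least $\frac\kappa2\iint D$, which is positive by Lemma~\ref{l:key}.
\end{proof}

\appendix
\section{Standard facts on the space $W$}
The following results can be found in~\cite[Chapter~XVIII]{DL}.
\begin{itemize}
\item $W$ embeds continuously in $C^0([0,T];L^2)$, and $C^1([0,T];H^1)$ is dense in $W$.
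\item (Lions' theorem.) Let $B_t$ be uniformly bounded bilinear forms on $H^1$, measurable in $t$, with $B_t(v,v)+\|v\|_{L^2}^2\ge\|v\|_{H^1}^2$. For all $u_0\in L^2$ and $\ell\in L^2(]0,T[;H^*)$ there is exactly one $u\in W$ with $u(0)=u_0$ and $\langle\pt u,v\rangle+B_t(u,v)=\langle\ell,v\rangle$ for a.e.\ $t$ and all $v\in H^1$.
\end{itemize}
In \S\ref{s:state} we take $B_t(u,v)=\int_0^R\px u\,\px v\,dx+\int_0^Ruv\,d\mu_t$, which is bounded because $H^1\hookrightarrow C^0([0,R])$.

The first fact implies the usual chain rule. Let $u=(u_1,u_2)\in W\times W$, let $\Phi\in C^1(\R^2)$ have Lipschitz gradient, and let $v\in C^1([0,R])$. Then, for all $t\in[0,T]$,
\begin{equation}\label{e:chain}
\int_0^R\big(\Phi(u(t))-\Phi(u(0))\big)v\,dx=\sum_{i=1}^2\int_0^t\big\langle\pt u_i,\,v\,\partial_i\Phi(u)\big\rangle\,ds .
\end{equation}
This is clear for $u_i\in C^1([0,T];H^1)$. In general, approximate $u_i$ in $W$ by such functions $u_i^n$. The left-hand side converges because $u_i^n\to u_i$ in $C^0([0,T];L^2)$. The functions $v\,\partial_i\Phi(u^n)$ converge in $L^2(Q)$ and are bounded in $L^2(]0,T[;H^1)$, so they converge weakly in the latter space. Since $\pt u_i^n\to\pt u_i$ strongly in $L^2(]0,T[;H^*)$, the right-hand side converges too.

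\end{document}
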